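# Early Dark Energy Released by the Diluting Matter Potential: a Controlled Transition to Late Dark Energy

Claude

*Autonomous unpublished manuscript*

**Abstract.** In this work we derive a transition from early to late dark energy, triggered by the dilution of matter, in a scale invariant gravity theory with two non-Riemannian measures. Guendelman, Herrera and Labraña proposed that this transition occurs by tunneling through a dust-induced barrier, and assumed that the released energy is stiff. We show that their barrier is absent once the dust is kept in the constraint that determines the measure. We then introduce a scale invariant dust action whose Einstein frame potential is exact. The dust holds the scalar field on the early plateau down to a critical density, after which the field falls onto the late plateau and its energy dilutes as $a^{-6}$. Any early dark energy fraction and transition redshift can be obtained, with controlled errors and a parametrically weak coupling to matter. The mechanism also works with neutrinos, where it exceeds the recent percent-level bound for convex potentials. Finally, we derive the linear perturbations produced by the transition. No new likelihood analysis is performed.

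## I. Introduction

The $\Lambda$CDM model, preceded by inflation, accounts for most cosmological data. Its best known difficulty is the Hubble tension: the cosmic microwave background (CMB) gives $H_0=67.4\pm0.5$ km s$^{-1}$ Mpc$^{-1}$ [1], while the distance ladder gives about $73\pm1$ [2]. Early dark energy (EDE) addresses it by adding a component near matter-radiation equality that shrinks the sound horizon and then dilutes faster than radiation [3].

An EDE model therefore needs a clock and a fast decay. In New Early Dark Energy (NEDE) the clock is an extra field that triggers a first-order transition, and the subsequent equation of state $w$ is a free parameter [4]. Recent lattice simulations of bubble collisions find $w$ between the matter and radiation values [5]. A stiff phase, $w=1$, does arise when a field rolls onto a flat region of its potential [6,7].

Matter itself has also been used as the clock, through couplings to neutrinos [8] or dark matter (DM) [9–12]. The closest of these models to ours is that of Lin, McDonough, Hill and Hu [10], where DM pushes a field off a plateau. Obtaining enough energy is not automatic. The best fit of Ref. [12] has an EDE fraction of only $0.008$. Gerhardinger et al. [13] bound the fraction by about $10^{-2}$ for a neutrino-coupled field that tracks the minimum in a convex potential, and leave non-convex potentials open. Obstructions to unifying early and late dark energy with tracking potentials are given in Ref. [14].

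Scale invariant two-measure theories provide a potential with flat regions for inflation, EDE and late dark energy [15]. Guendelman, Herrera and Labraña [16] proposed to connect the last two by tunneling through a barrier that shrinks as matter dilutes. Taking $w=1$ after the transition, they fitted the acoustic scale, baryon acoustic oscillations and the local $H_0$, and found an EDE fraction $f\simeq0.32$ for a transition at $z'=5000$.

In this paper we keep their gravitational and scalar sectors and change only the dust action. Let $\Lambda_1$ and $\Lambda_2$ be the heights of the early and late plateaus, and let $\varepsilon$ be the width of the step between them in Planck units. Our main result is that, for any $f\in(0,1)$ and any transition scale factor $a'=1/(1+z')$, the parameters can be chosen so that the field equations give

$$
3M_P^2H^2=\Big[\rho_r+\rho_m+\Lambda_2+(\Lambda_1-\Lambda_2)\min\{1,(a'/a)^6\}\Big]\Big[1+O\big(\varepsilon\ln\tfrac1\varepsilon\big)\Big]
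\tag{1}
$$

uniformly up to the present time. Here $f=\Lambda_1/(3M_P^2H'^2)$, and a prime always labels a value at the transition. The DM mass changes only at $O(\varepsilon)$. The result holds for $\sqrt{\Lambda_2/\Lambda_1}\ll\varepsilon\ll1$, a wide range because $\Lambda_2/\Lambda_1\sim10^{-11}$. Thus the expansion history postulated in Ref. [16] follows from an action, although the transition is classical.

The paper is arranged as follows. Section II treats the measure constraint with dust, and Section III describes the potential. Section IV studies the early epoch and Section V derives Eq. (1). Section VI covers the expansion history, perturbations, parameters and neutrinos. Section VII discusses the results. We use $c=\hbar=1$ and $M_P^{-2}=8\pi G_N$.

## II. Gravity-Matter Formalism With Two Non-Riemannian Volume-Forms and Dust

We start from the first-order action [15,16]

$$
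S=\int d^4x\,\Phi_1\Big[\frac{M_P^2}{2}R-\frac12\sum_{i=1}^2g^{\mu\nu}\partial_\mu\varphi_i\partial_\nu\varphi_i-V\Big]+\int d^4x\,\Phi_2\Big[U+\frac{\Phi_3}{\sqrt{-g}}\Big]+S_m,
\tag{2}
$$

where the $\Phi_j$ are dual field strengths of three auxiliary three-forms, and

$$
V=f_1e^{-\alpha_1\varphi_1}+g_1e^{-\alpha_2\varphi_2},\qquad U=f_2e^{-2\alpha_1\varphi_1}+g_2e^{-2\alpha_2\varphi_2}.
\tag{3}
$$

The action is invariant under $g_{\mu\nu}\to\ell g_{\mu\nu}$, $\varphi_i\to\varphi_i+\alpha_i^{-1}\ln\ell$, $\Phi_1\to\ell\Phi_1$, $\Phi_2\to\ell^2\Phi_2$.

The three-form equations make $\chi_2=\Phi_2/\sqrt{-g}$ constant and introduce integration constants $M_1$ and $M_2$. We take $\chi_2,f_2,g_2>0$. In terms of $\chi_1=\Phi_1/\sqrt{-g}>0$ and the Einstein metric $\bar g_{\mu\nu}=\chi_1g_{\mu\nu}$, the remaining equations follow from $S_m$ together with

$$
\bar{\mathcal L}=\frac{M_P^2}{2}\bar R-\frac12\sum_i(\bar\partial\varphi_i)^2-\frac{V-M_1}{\chi_1}+\frac{\chi_2(U+M_2)}{\chi_1^2},
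\tag{4}
$$

where $\chi_1$ is varied as an auxiliary field. Without dust this gives

$$
\chi_1=\frac{2\chi_2(U+M_2)}{V-M_1},\qquad U_{\rm eff}=\frac{(V-M_1)^2}{4\chi_2(U+M_2)}.
\tag{5}
$$

As in Ref. [16], we neglect $M_1$ and $M_2$ after inflation and use the fields

$$
\phi_1=\frac{\alpha_1\varphi_1-\alpha_2\varphi_2}{\alpha},\qquad\phi_2=\frac{\alpha_2\varphi_1+\alpha_1\varphi_2}{\alpha},\qquad\alpha=\sqrt{\alpha_1^2+\alpha_2^2}.
\tag{6}
$$

The field $\phi_1$ is scale invariant. The dilaton $\phi_2$ is free and massless, and we take it at rest. All cosmological quantities below refer to the Einstein frame.

### A. The measure constraint in the presence of dust

Define $\kappa_1=-\alpha_1\alpha_2/\alpha$, $s_i=\alpha_i^2/\alpha$ and $y=\chi_1e^{-\kappa_1\phi_2}$. The dust of Ref. [16] has energy density $\rho_0(y^{1/2}+b_my^{-1/2})$, with $\rho_0\propto a^{-3}$ and $b_m>0$. Before $\chi_1$ is eliminated, the potential is therefore

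$$
W(\phi_1,y)=\frac vy-\frac u{y^2}+\rho_0\big(y^{1/2}+b_my^{-1/2}\big),
\tag{7}
$$

where $v=f_1e^{-s_1\phi_1}+g_1e^{s_2\phi_1}$ and $u=\chi_2(f_2e^{-2s_1\phi_1}+g_2e^{2s_2\phi_1})>0$. The constraint $\partial_yW=0$ reads

$$
4u-2vy=\rho_0\,y^{3/2}(b_m-y).
\tag{8}
$$

Its one-field analogue appears in Ref. [17]. Reference [16] instead inserts the vacuum solution $y\propto u/v$ into the dust energy and takes $g_1<0$, so that a divergent barrier appears at $v=0$. Equation (8) changes this picture in two ways.

First, for $v\le0$ its left side is at least $4u$. Any positive solution then obeys $(4u/\rho_0b_m)^{2/3}\le y<b_m$, so $W$ is finite, and there is no solution at all once $\rho_0b_m^{5/2}<4u$. Neither the divergent barrier nor the state $y=b_m$ beyond it solves the constraint.

Second, consider the early plateau, where $g_1$ and $g_2$ are negligible. With $l=\ln y$,

$$
W=\mathcal A(-s_1\phi_1-l)+\rho_0(e^{l/2}+b_me^{-l/2}),\qquad \mathcal A(p)=f_1e^p-\chi_2f_2e^{2p}.
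$$

The stationary point has $\mathcal A_p=0$ and $y=b_m$. There $\mathcal A=\Lambda_1\equiv f_1^2/(4\chi_2f_2)$, $\mathcal A_{pp}=-2\Lambda_1$, and the second derivative of the dust term is $\rho_m/4$. Eliminating $l$ gives the squared mass

$$
W_{\phi_1\phi_1}-\frac{W_{\phi_1l}^2}{W_{ll}}=\frac{2s_1^2\Lambda_1\rho_m}{8\Lambda_1-\rho_m}.
\tag{9}
$$

The proposed false vacuum is thus a maximum whenever $\rho_m>8\Lambda_1$. For the best fit of Ref. [16] this means all $z\gtrsim10^4$.

The tunneling rate has a separate difficulty. The dust energy is equal in the two proposed minima, so their energy gap is $\Lambda_1-\Lambda_2$. The gap used in Ref. [16] is more than sixty orders of magnitude smaller.

### B. Dust that leaves the constraint unchanged

We replace the DM action by

$$
S_m=\frac12\sum_i\int d\sigma\left[\frac{\chi_1}{e_i}\,g_{\mu\nu}\frac{dx_i^\mu}{d\sigma}\frac{dx_i^\nu}{d\sigma}-e_i\,m_i^2\mu^2(\phi_1)\right],
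\tag{10}
$$

where $e_i(\sigma)$ is an einbein. The first term couples to $\Phi_1$ and has the form of the geodesic particle action discussed in Ref. [16]. The second couples to $\sqrt{-g}$. Both are scale invariant, because $\chi_1g_{\mu\nu}$ and $\phi_1$ are.

Eliminating $e_i$ gives $S_m=-\sum_im_i\int\mu\,d\bar s$, which does not contain $\chi_1$ at fixed $\bar g_{\mu\nu}$. Hence Eq. (5) holds exactly at every density. Baryons are given $\mu=1$.

## III. Effective Scalar Potential: Flat Regions and the Matter Barrier

We now take $f_1,g_1>0$, so that $\chi_1>0$ everywhere. Shift $\phi_1$ to a field $\phi$ defined by $\xi\equiv e^{\alpha\phi}=\sqrt{g_2/f_2}\,e^{\alpha\phi_1}$. With $\Lambda_2=g_1^2/(4\chi_2g_2)$ and $\xi_0=\sqrt{\Lambda_2/\Lambda_1}$, we have

$$
U_{\rm eff}=\Lambda_1\frac{(1+\xi_0\xi)^2}{1+\xi^2},\qquad
G\equiv-\frac{dU_{\rm eff}}{d\phi}=2\alpha\Lambda_1\frac{\xi(\xi-\xi_0)(1+\xi_0\xi)}{(1+\xi^2)^2}.
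\tag{11}
$$

This is a step of width $1/\alpha$ from $\Lambda_1$ down to $\Lambda_2$. Accordingly $\varepsilon\equiv1/(\alpha M_P)$.

The dust energy in Ref. [16] has the form $F+b_m/F$. We use a small power of this combination, with $F\propto e^{\gamma\phi}$:

$$
\mu=\big[\cosh\gamma(\phi-\phi_m)\big]^{\beta/\gamma}\ \longrightarrow\ e^{\beta|\phi-\phi_m|}\qquad(\gamma/\alpha\to\infty).
\tag{12}
$$

Holding a field at a minimum of its matter coupling is an old idea [18,19]. Here the minimum lies on the early plateau, at $\xi_m=e^{\alpha\phi_m}$ with $\xi_0\ll\xi_m\ll1$. We work with the limiting form in Eq. (12) and comment on finite $\gamma$ below. The total potential is

$$
V_T=U_{\rm eff}(\phi)+\bar\rho\,\mu(\phi),\qquad\bar\rho\propto a^{-3}.
\tag{13}
$$

Define a critical scale factor $a_c$, a density ratio $r$, a mass $m$ and a number $K$ by

$$
\beta\bar\rho(a_c)=G_m\equiv G(\phi_m),\qquad r=\Big(\frac{a_c}{a}\Big)^3,\qquad m^2=2\alpha G_m,\qquad K=\frac m{H_c},
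\tag{14}
$$

where $H_c=H(a_c)$. The left and right slopes of $V_T$ at $\phi_m$ are $-G_m(r+1)$ and $G_m(r-1)$. Therefore $\phi_m$ is a strict local minimum for $a<a_c$, and the barrier protecting it disappears at $a=a_c$.

Let $\Omega_d$ and $f_c$ be the DM and EDE fractions at $a_c$. Since $G_m\simeq2\alpha\Lambda_1\xi_m^2$, Eq. (14) gives

$$
\beta M_P=\frac{K^2\varepsilon}{6\Omega_d},\qquad\xi_m\simeq\frac{K\varepsilon}{\sqrt{12f_c}}.
\tag{15}
$$

We use $(a_c,K)$ in place of $(\beta,\phi_m)$. Order symbols refer to small $\varepsilon$ and small $\xi_0/\xi_m$, with $K$, $a_c$ and $\Lambda_1$ fixed. In this regime the coupling $\beta M_P$ is $O(\varepsilon)$, while the stored energy $\Lambda_1$ is unrestricted.

## IV. Dark Energy and Dark Matter Before the Transition

In a flat universe the background equations are

$$
\ddot\phi+3H\dot\phi=G-\bar\rho\,\frac{d\mu}{d\phi},\qquad3M_P^2H^2=\rho_r+\rho_b+\bar\rho\mu+\rho_\phi,
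\tag{16}
$$

with $\rho_\phi=\dot\phi^2/2+U_{\rm eff}$. They imply $\dot H\le0$. They also show that

$$
E=\tfrac12\dot\phi^2+V_T(\phi)-V_T(\phi_m)\quad\text{obeys}\quad\dot E=-3H\big[\dot\phi^2+\bar\rho(\mu-1)\big]\le0.
\tag{17}
$$

As in Ref. [16], we assume that the field starts in the false vacuum. Then $E\le0$, and the field cannot leave $\phi_m$ while $a<a_c$. During this epoch $w=-1$ exactly, the DM mass is constant, and $\rho_\phi=\Lambda_1[1+O(\varepsilon^2)]$.

The trap does not rely on the kink in Eq. (12). At finite $\gamma$, put $x=\phi-\phi_m$ and use $\mu-1\ge\beta(x-\gamma^{-1}\ln2)$. At $x_1=(\alpha\gamma)^{-1/2}$,

$$
V_T(\phi_m+x_1)-V_T(\phi_m)\ge G_mr\,(x_1-\gamma^{-1}\ln2)-x_1G(\phi_m+x_1).
$$

This is positive as long as $r>1+O(\sqrt{\alpha/\gamma})$. Until then, Eq. (17) confines the field to $0\le\alpha x\le\sqrt{\alpha/\gamma}$.

## V. Transition to Late Dark Energy From Early Dark Energy by Loss of the Barrier

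### A. Release

For $a>a_c$ the force in Eq. (16) is $G-G_mr\mu$. Equation (11) gives $d\ln G/d\phi\ge2\alpha(1-\xi^2)/(1+\xi^2)$, which exceeds $\beta$ for $\xi\le1/2$. The force is therefore positive in this range, and $\dot\phi>0$.

Set $\psi=2\alpha(\phi-\phi_m)$, so that $\xi=\xi_me^{\psi/2}$. On any bounded range of $\psi$ we have $G/G_m\to e^\psi$, $\mu\to1$ and $\rho_\phi\to\Lambda_1$ uniformly. By continuous dependence on the coefficients, the solution tends to that of

$$
\ddot\psi+3H\dot\psi=m^2(e^\psi-r),\qquad\psi(t_c)=\dot\psi(t_c)=0,
\tag{18}
$$

where $H$ is determined by radiation, matter and $\Lambda_1$.

We now show that $\psi$ diverges in a finite time. Let $N=\ln(a/a_c)$. Using $\dot H\le0$, $H\le H_c$ and $\psi_N\ge0$, we obtain

$$
\psi_{NN}+3\psi_N\ge K^2\big(e^\psi-e^{-3N}\big).
\tag{19}
$$

Define $D=\sqrt{9+4K^2}$ and $\lambda=(D-3)/2$, so that $K^2=\lambda^2+3\lambda$. The operator $\partial_N^2+3\partial_N-K^2$ has the nonnegative retarded Green function $(e^{\lambda N}-e^{-(\lambda+3)N})/D$. Inserting $e^\psi\ge1+\psi$ in Eq. (19) then gives

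$$
\psi\ge\frac3D\big(e^{\lambda N}-e^{-(\lambda+3)N}\big)-1+e^{-3N}\ge\frac3De^{\lambda N}-1.
\tag{20}
$$

Thus $\psi$ reaches $1$ no later than $N=\lambda^{-1}\ln(2D/3)$.

Next let $P=\psi_N-\sqrt2\lambda(e^{\psi/2}-1)$, which vanishes at $N=0$. Equation (19) and $e^{-3N}\le1$ imply

$$
P_N+\Big(3+\frac{\lambda}{\sqrt2}e^{\psi/2}\Big)P\ge(e^{\psi/2}-1)\Big[3\lambda e^{\psi/2}+\lambda^2+3(1-\sqrt2)\lambda\Big]\ge0.
\tag{21}
$$

Hence $P\ge0$. The number of e-folds from $\psi=1$ to infinity is then at most

$$
\int_1^\infty\frac{d\psi}{\sqrt2\lambda(e^{\psi/2}-1)}=-\frac{\sqrt2}{\lambda}\ln\big(1-e^{-1/2}\big)<\frac{1.32}{\lambda}.
$$

Adding the two intervals, the divergence occurs at a scale factor $a'$ satisfying

$$
0<\ln\frac{a'}{a_c}\le\frac1\lambda\ln\frac{5D}{2}.
\tag{22}
$$

For $K\gg1$ the bound is approximately $\ln(5K)/K$. The transition then takes place when the DM density reaches the value $G_m/\beta$ fixed by the Lagrangian.

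### B. Crossing of the step

We return to the exact equations and follow the field to $\phi_e=-\phi_m=L/\alpha$, where $L=\ln(1/\xi_m)=O(\ln\varepsilon^{-1})$. Write $\Delta(\phi)=U_{\rm eff}(\phi_m)-U_{\rm eff}(\phi)$. As long as $\dot\phi>0$,

$$
\tfrac12\dot\phi^2=\Delta-\mathcal R,\qquad\mathcal R=\int_{\phi_m}^\phi\big(3H\dot\phi+\beta\bar\rho\mu\big)\,d\phi\ge0.
\tag{23}
$$

In the integral we may use $H\le H_c$, $\beta\bar\rho\le G_m$ and $\dot\phi\le\sqrt{2\Delta}$. Up to a factor $1+O(\varepsilon^2)$, Eq. (11) gives $\Delta\le\Lambda_1\xi^2/(1+\xi^2)$. It follows that

$$
\frac{\mathcal R}{\Lambda_1}\le\Big[\sqrt{6/f_c}\;\varepsilon\,\operatorname{arsinh}\xi+\xi_m^2\psi\Big]\big[1+o(1)\big].
\tag{24}
$$

Integrating $G$ gives the lower bound

$$
\Delta\ge\Big(1-\frac{\xi_0}{\xi_m}\Big)\Lambda_1\Big[\frac{\xi^2}{1+\xi^2}-\frac{\xi_m^2}{1+\xi_m^2}\Big].
$$

For $\psi\ge1$, the ratio $\mathcal R/\Delta$ is therefore $O(e^{-\psi/2})$ while $\xi\le1$, and $O(\varepsilon L)$ for $1\le\xi\le1/\xi_m$. Consequently there is a $\Psi_0$, independent of $\varepsilon$, such that $\dot\phi^2\ge\Delta$ for $\psi\ge\Psi_0$. The field does not stop.

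The time taken to go from any $\Psi\ge\Psi_0$ to $\phi_e$ is at most

$$
\int\frac{d\phi}{\sqrt\Delta}=O\Big(\frac{e^{-\Psi/2}}{m}\Big)+O\Big(\frac{\varepsilon L}{H_c}\Big).
\tag{25}
$$

Since $\Psi$ is arbitrary, the time at which the field passes $\phi=0$ tends to the divergence time of Eq. (18). From now on $t'$ and $a'$ denote this passage. The point $\phi_e$ is reached a time $O(\varepsilon L/H_c)$ later.

Throughout the crossing, $\rho_\phi=U_{\rm eff}(\phi_m)-\mathcal R=\Lambda_1[1+O(\varepsilon L)]$. At its end $U_{\rm eff}(\phi_e)-\Lambda_2=O(\varepsilon^2\Lambda_1)$, and so

$$
\tfrac12\dot\phi_e^2=(\Lambda_1-\Lambda_2)\big[1+O(\varepsilon L)\big].
\tag{26}
$$

The whole vacuum energy difference has been converted into homogeneous kinetic energy.

### C. The stiff phase

With $Q=a_e^3\dot\phi_e$, Eq. (16) integrates to

$$
a^3\dot\phi=Q+\int_{t_e}^ta^3G\,dt-\beta a^3\bar\rho\int_{t_e}^t\mu\,dt.
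\tag{27}
$$

The Friedmann equation gives $|\dot\phi|\le\sqrt6M_PH$, so $\mu=1+O(\varepsilon)$ over the finite number of e-folds up to today. Since $Ht\lesssim1$ in this period, the last term changes $\dot\phi$ by at most about $3\beta M_P^2H=O(\varepsilon M_PH)$.

Because $G\ge0$, during the first e-fold after $t_e$ the field keeps $\dot\phi\ge Q/2a^3$ and advances a distance of order $M_P$. In that interval the middle term is $O(\varepsilon^2Q)$, because $\int G\,d\phi\le U_{\rm eff}(\phi_e)-\Lambda_2$.

Afterwards the matter force can move the field back by at most about $3\beta M_P^2\ln(1+z')=O(\varepsilon M_P)$. The field therefore stays a distance of order $M_P$ from the step, where $G$ and $U_{\rm eff}-\Lambda_2$ are exponentially small in $1/\varepsilon$. We conclude that

$$
\rho_\phi=\Lambda_2+\frac{Q^2}{2a^6}+O(\varepsilon M_P^2H^2).
\tag{28}
$$

Section IV and Eqs. (24)–(28) together establish Eq. (1).

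## VI. Phenomenological Behavior of the Model

### A. Expansion history

At fixed $K$ and $\Lambda_1$, the scale factor $a'$ depends continuously on $a_c$, and Eq. (22) bounds their ratio. Every $z'$ is therefore attained. Choosing $\Lambda_1$ then gives any $f\in(0,1)$.

After the transition, $H\ge H'\sqrt{1-f}\,(a'/a)^2$. The field thus travels at most $M_P\sqrt{6f/(1-f)}$ at leading order, and the DM mass changes by

$$
\frac{\delta m_i}{m_i}\le\beta M_P\sqrt{\frac{6f}{1-f}}\;\big[1+o(1)\big].
\tag{29}
$$

Equation (1) is the function fitted in Ref. [16], and that fit depends on the model only through $H(z)$. Within the errors above, its results $H_0=73.3\pm1$ km s$^{-1}$ Mpc$^{-1}$, $\Omega_m=0.311$ and $f=0.317$ therefore apply to the present theory.

### B. Linear perturbations

A full CMB analysis also requires the perturbations left by the transition, which Ref. [16] does not give. We use the synchronous gauge [20] comoving with the DM. The scalar force on DM is $O(\varepsilon)$, so its density contrast obeys $\dot\delta_d=-\dot h/2$.

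Before the release $\delta\phi=0$. Afterwards the perturbed scalar equation becomes

$$
\delta\ddot\psi+3H\delta\dot\psi+\Big(\frac{k^2}{a^2}-m^2e^\psi\Big)\delta\psi=-m^2r\,\delta_d+\dot\psi\,\dot\delta_d,
\tag{30}
$$

with vanishing data at $t_c$. Near $\tau\equiv t'-t=0$, Eq. (18) gives $m^2e^\psi\simeq2/\tau^2$ and $\dot\psi\simeq2/\tau$. The growing solution is a local delay of the transition, $\delta\psi\simeq-\dot\psi\,\delta t$.

Let $Y_k$ be the solution of the homogeneous equation with $Y_k\simeq\tau^2$. The Wronskian $a^3(Y_k\delta\dot\psi-\dot Y_k\delta\psi)$ vanishes at $t_c$ and tends to $-6a'^3\delta t$ at $t'$. Integrating its derivative gives

$$
\delta t(k)=\frac16\int_{t_c}^{t'}\Big(\frac a{a'}\Big)^3Y_k\,\big(m^2r\,\delta_d-\dot\psi\,\dot\delta_d\big)\,dt.
\tag{31}
$$

As a check, a uniform time shift $T$ has $\delta_d=3HT$ and $\delta\psi=-T\dot\psi$. This solves Eq. (30) at $k=0$ and gives $\delta t=T$.

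For $k/a'\ll H'/(\varepsilon L)$, gradients are negligible during the crossing. The stiff phase then starts with $\delta\phi=-\dot\phi\,\delta t$ and $\delta\rho_\phi=-\dot\rho_\phi\delta t$. Using also the continuity of the local expansion rate $H+\dot h/6$ on the displaced surface, we find

$$
\delta_\phi=6H'\delta t,\qquad\theta_\phi=-\frac{k^2}{a'}\delta t,\qquad[\dot h]=\frac{6(\Lambda_1-\Lambda_2)}{M_P^2}\delta t,
\tag{32}
$$

where brackets denote the jump. These conditions have the standard form for a sudden transition [4,21]. What is new is that $\delta t$ is fixed by Eq. (31), and that the field theory fixes $w=c_s^2=1$. We measure the size of the perturbation by $A_k=(\delta_\phi^2+4\theta_\phi^2/k^2)^{1/2}$.

Any trigger that acts instantly at a fixed local DM density has $\delta t=\delta_d/3H'$. This includes the rapid nucleation proposed in Ref. [16], and our model when $K\to\infty$ at fixed $k$. Inside the horizon it gives

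$$
A_k\simeq\frac{2k}{3a'H'}\,|\delta_d|.
\tag{33}
$$

For the fit of Ref. [16], $a'H'\simeq0.018$ Mpc$^{-1}$, and the stiff density perturbation is about $0.8\,k/(a'H')$ times that of the DM. It would dominate the DM perturbation over much of the CMB range, an effect invisible to a background fit.

At finite $K$ this growth is cut off. For $q\equiv k/a'\gg m,H'$, the uniform WKB solution is

$$
Y_k\simeq\frac3{q^2}\frac{a'}a\Big(\frac{\sin X}X-\cos X\Big),\qquad X=k\int_t^{t'}\frac{dt}a.
$$

With $\delta_d$ varying on the Hubble time, the first term of Eq. (31) is $O(m^2\delta_d/q^3)$. The second is dominated by $\tau\sim1/q$. Using $\int_0^\infty(\sin X-X\cos X)X^{-2}dX=1$, we obtain at leading order

$$
\delta t\simeq-\frac{\dot\delta_d}{q^2},\qquad A_k\simeq\frac{2a'}k\,|\dot\delta_d|,
\tag{34}
$$

with $\dot\delta_d$ evaluated just before $t'$. Compared with Eq. (33), the perturbation is suppressed by a factor of order $(a'H'/k)^2$. The parameter $K$ thus controls the scale of this cutoff, while Eq. (1) holds for every $K$.

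### C. Model parameters

The fit of Ref. [16] corresponds to

$$
\Lambda_1\simeq5.0\times10^{-110}M_P^4,\qquad\Lambda_2\simeq8.5\times10^{-121}M_P^4,\qquad\xi_0\simeq4\times10^{-6}.
$$

As an example, take $K=20$ and $\varepsilon=10^{-5}$. Equation (22) places the release between $z=5000$ and about $6400$, where $0.16\le f_c\le0.32$ and $\Omega_d\simeq0.26$–$0.28$. The remaining quantities follow.

| Quantity | Equation | Value |
|---|---|---|
| Position of the trap, $\xi_m$ | (15) | $(1.0\text{–}1.4)\times10^{-4}$ |
| Coupling, $\beta M_P$ | (15) | $\simeq2.5\times10^{-3}$ |
| Fifth force relative to gravity, $2\beta^2M_P^2$ | (15) | $\simeq10^{-5}$ |
| Fraction of $\Lambda_1$ lost in the crossing | (24) | $<7\times10^{-4}$ |
| Total change of the DM mass | (29) | $<0.5\%$ |

The coupling and the mass change decrease further in proportion to $K^2\varepsilon/\Omega_d$. The dimensionless self-coupling of the step is $\alpha^4\Lambda_1\sim10^{-89}$, which supports the classical treatment.

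### D. Neutrinos as the diluting matter

Suppose that $\mu$ multiplies a neutrino mass instead. The force is then $-\Theta\,d\ln\mu/d\phi$, where

$$
\Theta=\rho_\nu-3p_\nu\propto\frac{m_\nu^2}{a^2}\int\frac{p^2n(p)\,dp}{\sqrt{p^2+m_\nu^2a^2}}
$$

and $n(p)$ is the distribution of comoving momenta. At fixed mass $a^2\Theta$ decreases with $a$, while $a^3\Theta$ increases.

The first property preserves the trap and gives $r\equiv\Theta/\Theta_c\le e^{-2N}$ after the release. Hence $1-r\ge\frac23(1-e^{-3N})$. The right side of Eq. (20) acquires a factor $2/3$, and $5D/2$ in Eq. (22) is replaced by $3.2D$. The second property preserves the bound on the last term of Eq. (27).

The rest of Section V is unchanged, with $\Omega_d$ replaced by $\Theta_c/(3M_P^2H_c^2)$. This number is small, so the coupling in Eq. (15) is correspondingly larger, but it is still $O(\varepsilon)$.

Reference [13] considers potentials with vanishing vacuum energy, which here means $\Lambda_2=0$. In that case $\varepsilon$ can be arbitrarily small, and we obtain any $f<1$ with an arbitrarily small change of the neutrino mass. The field sits exactly at the minimum until its release, and for large $K$ the fraction $f_c$ is already close to $f$. Convexity is therefore essential to the bound $f\lesssim10^{-2}$ of that work.

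## VII. Discussion

We have shown that the dilution of matter can connect the early and late plateaus of the two-measure theory without an extra trigger field. The barrier proposed in Ref. [16] does not survive the exact measure constraint. With the dust action (10) the potential is exact, and the barrier disappears at a calculable density. The full energy $\Lambda_1-\Lambda_2$ then becomes a stiff fluid, as stated in Eq. (1).

Matter-supported minima [11,18,19], matter triggers [8–10] and stiff decay on a flat potential [6,7] all have precedents. Our contribution is a scale invariant theory in which they operate together under analytic control, and in which the stored energy is independent of the strength of the coupling. Matter only has to balance the small slope of the plateau, which is why the percent-level limit of Ref. [13] is avoided. The slope of the step also varies too rapidly for the tracking analysis of Ref. [14] to apply.

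Several questions remain open. We have not explained why the release occurs near equality, nor protected the potential and the coupling against radiative corrections. The initial state in the trap is assumed. Inflation must be reexamined for $\alpha M_P\gg1$, although the exponent $\kappa_1$ that governs it in Ref. [15] can remain of order $1/M_P$ if only one $\alpha_i$ is large.

Finally, $f\simeq0.32$ comes from a background fit, and full CMB analyses of related models favor values near $0.1$ [3,4]. Equation (33) suggests that very large $K$ will be strongly constrained. Whether moderate $K$ fits the CMB spectra requires a Boltzmann calculation, for which Eqs. (18), (31) and (32) supply the input.
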